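\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\Z{{\mathbb{Z}}}
\def\A{{\mathcal{A}}}
\def\cO{{\mathcal{O}}}
\def\rr{{\mathfrak{r}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{rem}{Remark}

\title[Deformed Weyl arrangements of type $D_n$]{A counterexample to shift and duality for deformed Weyl arrangements of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The characteristic polynomials of the extended Linial arrangements and of their shifts have two symmetries: a shift by the Coxeter number and a functional equation. We show that these cannot both be lifted to the graded Betti numbers of the logarithmic modules. In type $D_n$, the modules of logarithmic forms of an extended Linial arrangement and of its first shift can have top generator degrees which, after the expected twist, differ by an amount growing linearly with $n$.
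\end{abstract}

\maketitle

\section*{Introduction}

Fix an irreducible crystallographic root system $\Phi$ of rank $n$, with positive roots $\Phi^+$ and Coxeter number $h$, and put $S=\C[x_1,\ldots,x_n,z]$. For $k\ge 2$ and $j\ge -1$, consider the arrangement:
$$
\A_j=\A_\Phi^{[-j,k+j]}=\{z=0\}\cup\{\alpha=sz \mid \alpha\in\Phi^+,\ s\in\Z,\ -j\le s\le k+j\}.
$$
The first member $\A_{-1}$ of this sequence is the cone over the \textit{extended Linial arrangement}. The reduced characteristic polynomials $\chi_j$ of the $\A_j$ satisfy, for all $j\ge -1$:
$$
\chi_{j+1}(t)=\chi_j(t-h),\qquad \chi_j(h(k+2j+1)-t)=(-1)^n\chi_j(t).
$$
This is due to Postnikov and Stanley \cite{PS} in type $A$, to Athanasiadis \cite{Ath} in the classical types, and to Yoshinaga \cite{Y3} in general.

For $k=0,1$ the analogous identities are explained by freeness \cite{Y0}. Yoshinaga asked whether, in general, they come from symmetries of the module $D_0(\A_j)$ of derivations that annihilate the equation of $\A_j$, see \cite{Y1,Y2}. Write $\Omega(\A_j)=\mathrm{Hom}_S(D_0(\A_j),S)$ for the module of \textit{logarithmic forms}. Abe, Faenzi and Vall\`es \cite{AFV} found that the expected isomorphisms of modules do not exist. What remains of the problem is the following pair of statements.

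\begin{itemize}
\item[$(\mathrm{Sh}_j)$] $D_0(\A_j)$ and $D_0(\A_{j+1})(h)$ have equal graded Betti numbers.
\item[$(\mathrm{Du}_j)$] $D_0(\A_j)$ and $\Omega(\A_j)(-h(k+2j+1))$ have equal graded Betti numbers.
\end{itemize}

For $j\ge0$ these are conjectured in \cite{AFV}, and proved there for $A_2$. Abe and Faenzi \cite{AF} computed the resolutions for $B_2$, and for $A_3$ with $k=2$, and these agree with the prediction. Here we show that the symmetries of $\chi_j$ do not lift to Betti numbers over the range $j\ge-1$ where they hold.

From now on $\Phi=D_n$. The positive roots are $x_i\pm x_l$ for $i<l$, and $h=2n-2$.

\begin{theorem}\label{main1}
Let $k\ge 4\cdot 10^6$. For all sufficiently large $n$, the module $\Omega(\A_0)(-h)$ has a minimal generator of degree greater than $n/50000$.
\end{theorem}

On the other hand, $\Omega(\A_{-1})$ is generated in negative degrees, by a theorem of Bath \cite{B}. The statements $(\mathrm{Du}_{-1})$, $(\mathrm{Sh}_{-1})$ and $(\mathrm{Du}_0)$ together would give $\Omega(\A_{-1})$ and $\Omega(\A_0)(-h)$ the same Betti numbers. So we get:

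\begin{cor}\label{non}
Let $k\ge 4\cdot 10^6$ and let $n$ be sufficiently large. Then the shift property for graded Betti numbers fails for the logarithmic forms of $\A_{D_n}^{[1,k-1]}$ and $\A_{D_n}^{[0,k]}$. Hence at least one of $(\mathrm{Du}_{-1})$, $(\mathrm{Sh}_{-1})$, $(\mathrm{Du}_0)$ is false. This remains so if the three statements are weakened to equality of the top generator degrees up to an error $o(n)$.
\end{cor}

The failure is caused by logarithmic forms of very low degree. Our second result determines the least degree asymptotically: it is close to $-2k$ when $k\gg n\gg 0$.

\begin{theorem}\label{main2}
Let $k\ge n\ge4$ and $r=n-2$. The least degree $\delta$ of a non-zero element of $\Omega(\A_{-1})$ satisfies:
$$
-2k-h\ \le\ \delta\ \le\ -\Bigl(2-\frac{11}{\sqrt r}\Bigr)k+\frac r2 .
$$
\end{theorem}

The link between the two theorems is as follows. A logarithmic form stays logarithmic when new coordinates are inserted. For $\A_{-1}$ its degree is unchanged, but for $\A_0$ the twist by $h$ adds $2$ for each new coordinate. If $\Omega(\A_0)(-h)$ had only generators of low degree, we could use them to insert any number of coordinates without this increase. We call the outcome a \textit{stable family}. We prove that stable families never reach degrees below $-\frac{23}{12}k$, whereas the forms of Theorem \ref{main2} do.

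\begin{rem}
The value $j=-1$ is essential to the argument. We do not decide the conjecture of \cite{AFV} as restricted to $j\ge0$, nor which of the three statements in Corollary \ref{non} fails. The constants are not optimized, and the proof gives no explicit bound on $n$.
\end{rem}

In \S\ref{prelim} we attach to a logarithmic form a polynomial with simple vanishing properties. Theorem \ref{main2} is proved in \S\ref{low}. In \S\ref{stable} we define stable families and deduce Theorem \ref{main1} from the bound $\frac{23}{12}k$, which is established in \S\ref{depth}.

\section{Preliminaries}\label{prelim}

\subsection{Logarithmic forms}\label{forms}

Derivations and forms are graded by the degree of their coefficients. The module $D_0(\A_j)$ is isomorphic to the module of logarithmic derivations that annihilate $z$, since both are complements to the Euler derivation. Dualizing and localizing at primes of height one, we identify $\Omega(\A_j)$ with the module of rational forms $\omega=\sum_{i=1}^n\omega_i\,dx_i$ with the following property. The only poles of $\omega$ are simple poles along the hyperplanes $\{\alpha=sz\}$ of $\A_j$, and along each of them the polar part is proportional to $d\alpha$. In particular there is no pole along $\{z=0\}$.

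It follows that $\Omega(\A_{-1})\subset\Omega(\A_0)$. Also, a logarithmic form of lower rank, written in an increasing subsequence of $x_1,\ldots,x_n$, is a logarithmic form for $D_n$.

Bath \cite[Theorem 2.29]{B} proves that the module $\Omega^1(\log\A)$ of a central essential reduced arrangement has Castelnuovo--Mumford regularity at most $0$, for the grading with $\deg dx_i=1$. Since $\Omega(\A_j)$ is a direct summand of this module, it is generated in degrees $\le-1$ for our grading.

\subsection{Admissible polynomials}

Let $R=\C[t,z]$, with fraction field $K$. We call \textit{poles} the $2k+2$ elements:
$$
u_a=t-az,\qquad v_b=(k-b)z-t,\qquad 0\le a,b\le k.
$$
The $u_a$ and the $v_b$ form the two \textit{sides}. Put $Q(y)=\prod_\xi(y-\xi)$, the product being over all poles. Two poles on the same side differ by a multiple of $z$, while:
$$
u_a-v_b=\varepsilon_{a-b},\qquad\mbox{where } \varepsilon_\sigma=2t-(k+\sigma)z .
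$$
The following ordered pairs of poles are called \textit{forbidden}: $(u_a,u_{a'})$ with $a>a'$; $(v_b,v_{b'})$ with $b>b'$; and $(u_a,v_b)$, $(v_b,u_a)$ with $a+b>k$.

\begin{define}
A homogeneous $P\in R[y_1,\ldots,y_m]$ is \textit{admissible} if:
\begin{itemize}
\item[(A1)] $P$ vanishes on $\{y_i=\xi,\ y_l=\xi'\}$ whenever $i<l$ and $(\xi,\xi')$ is forbidden;
\item[(A2)] $P$ vanishes on $\{y_i=u_a=v_b\}$ for all $i,a,b$.
\end{itemize}
Its \textit{depth} is $d(P)=2km-\deg P$.
\end{define}

If $P$ is admissible, the coefficient of $y_i^e$ in $P$ is admissible in the other variables, of depth $d(P)+e-2k$.

\begin{lemma}\label{first}
Let $\omega\in\Omega(\A_0)$ be homogeneous. Put $t=x_1$ and $y_i=x_{i+1}$. Then $P_\omega=\omega_1\prod_{i=1}^{n-1}Q(y_i)$ is admissible, of depth $-\deg\omega-h$.
\end{lemma}

\begin{proof}
The hyperplanes of $\A_0$ that involve $x_1$ are the $\{y_i=\xi\}$, so $P_\omega$ is a polynomial of degree $\deg\omega+(2k+2)(n-1)$.

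Each subspace in (A1) or (A2) lies on exactly two hyperplanes of $\A_0$. Indeed, in (A1) the only other candidate is $y_i-y_l=sz$ or $y_i+y_l=sz$ with $s<0$. In (A2) the roots $t\pm y_i$ span no other positive root. Let $\alpha,\alpha'$ be the roots of these two hyperplanes, and write $\omega$ in a basis containing $d\alpha$ and $d\alpha'$. Near a general point of the subspace, each coefficient has a pole along at most one of the two hyperplanes. Hence $P_\omega$ vanishes there.
\end{proof}

Suppose that $P$ is admissible and has degree $\le 2k$ in each $y_i$. Over $K$ we have a partial fraction expansion:
$$
\frac{P}{\prod_iQ(y_i)}=\sum_{\xi_1,\ldots,\xi_m}\frac{f_{\xi_1,\ldots,\xi_m}}{\prod_i(y_i-\xi_i)} .
$$
By (A1), only sequences without a forbidden pair $(\xi_i,\xi_l)$, $i<l$, contribute. For $\phi\in K[y_1,\ldots,y_m]$, set $\langle P,\phi\rangle=\sum_\xi f_\xi\,\phi(\xi)$. This is the coefficient of $(y_1\cdots y_m)^{-1}$ in the expansion of $\phi P/\prod Q(y_i)$ at infinity. So, if $\phi$ is homogeneous with coefficients in $R$:
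\begin{equation}\label{pairing}
\langle P,\phi\rangle\in R\quad\mbox{is homogeneous of degree }\deg\phi-m-d(P).
\end{equation}

\begin{lemma}\label{2k}
A non-zero admissible polynomial has depth at most $2k$.
\end{lemma}

\begin{proof}
Taking the coefficient of $y_i^e$ with $e>2k$ increases the depth. So we may assume that $P$ has degree $\le2k$ in each $y_i$.

We choose $\xi_1,\xi_2,\ldots$ in turn. Given $\xi_1,\ldots,\xi_{i-1}$, let $a$ and $b$ be the largest indices used so far on the two sides, or $0$ if a side is unused. List the poles $u_a,v_b,u_{a+1},v_{b+1},\ldots$ in this order. Let $\xi_i$ be the last one such that $\xi_1,\ldots,\xi_i$ extends to a sequence with non-zero coefficient. Let $\phi_i(y)$ be the product of $y-\xi$ over the poles $\xi$ preceding $\xi_i$ in the list.

If $\xi_i$ increases $a+b$ by $c_i$, then $\deg\phi_i\le2c_i+1$. Moreover $\sum c_i\le k$. For $\phi=\prod\phi_i(y_i)$, exactly one term of $\langle P,\phi\rangle$ is non-zero. So \eqref{pairing} gives $d(P)\le\deg\phi-m\le2k$.
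\end{proof}

\section{Logarithmic forms of low degree}\label{low}

Here we prove Theorem \ref{main2}. For the lower bound, let $\omega\in\Omega(\A_0)$ be homogeneous and non-zero. If $\omega_1\neq0$, then $\deg\omega\ge-2k-h$ by Lemmas \ref{first} and \ref{2k}. If $\omega_1=0$, then $\omega$ is polynomial in $x_1$. The coefficient of any power of $x_1$ is a logarithmic form in $x_2,\ldots,x_n$, and we conclude by induction on the number of coordinates.

For the upper bound, we first produce a rational function as a section of a vector bundle on $\P^1$, and then take its residues.

\subsection{A vector bundle on the projective line}

A \textit{configuration} $\kappa$ consists of signs $\epsilon_1,\ldots,\epsilon_r\in\{\pm1\}$ and integers $c_1,\ldots,c_r\ge1$ with $\sum c_i\le k-2$. Put:
$$
a_i=\sum_{l\le i,\ \epsilon_l=1}c_l,\qquad b_i=1+\sum_{l\le i,\ \epsilon_l=-1}c_l .
$$
Let $\xi_i=u_{a_i}$ if $\epsilon_i=1$, and $\xi_i=v_{b_i}$ otherwise. The functions $F_\kappa=\prod_{i=1}^r(y_i-\xi_i)^{-1}$ are linearly independent over $K$.

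Call a $K$-linear combination $F$ of the $F_\kappa$ \textit{good} at a point of $\P^1=\mathrm{Proj}\,R$ if the coefficients of $F\prod Q(y_i)$ are regular there, and the conditions (A2) lying over that point hold. Every $F_\kappa$ is good everywhere. We enlarge the trivial bundle with basis $(F_\kappa)$ at finitely many points, to a bundle $E$ whose local sections are good.

\subsubsection{At the point $z=0$}
Fix the signs. In the expansion of $F_\kappa$ in powers of $z$, the coefficient of $z^l$ is a polynomial of degree $\le l$ in $c=(c_1,\ldots,c_r)$. For $e\in\Z_{\ge0}^r$ with $|e|\le k-2-r$, the finite difference of order $e$ of $c\mapsto F_\kappa$ at $(1,\ldots,1)$ is therefore divisible by $z^{|e|}$. These differences form a new basis. We divide each by $z^{|e|}$ to get a local basis of $E$. This raises the degree of the bundle by:
\begin{equation}\label{gain0}
\sum_\kappa\sum_{i=1}^r(c_i-1).
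\end{equation}

\subsubsection{At the point $\varepsilon_\sigma=0$, for $\sigma\in\Z$}
Put $\varepsilon=\varepsilon_\sigma/2$. Write $u_a=\bar u_az+\varepsilon$ and $v_b=\bar v_bz-\varepsilon$. The numbers $\bar u_a,\bar v_b$ satisfy $\bar u_a-\bar v_b=\sigma-a+b$, and $\xi_l=\bar\xi_lz+\epsilon_l\varepsilon$.

Say that $i\ge0$ is a \textit{cut} of $\kappa$ at $\sigma$ if both signs occur among $\epsilon_{i+1},\ldots,\epsilon_r$ and:
$$
\bar\xi_l<\min(\bar u_{a_i},\bar v_{b_i})=\min(\bar u_0,\bar v_1,\bar\xi_1,\ldots,\bar\xi_i)\qquad\mbox{for all }l>i .
$$
Reverse all the signs after a cut, keeping the numbers $\bar\xi_l$. The result is a configuration, because the numbers on each side still decrease strictly and $a_r+b_r$ is unchanged. It has the same cuts.

So, if $\kappa$ has $g=g(\kappa,\sigma)$ cuts, the signs can be reversed independently in the $g$ blocks that start after the cuts. The $2^g$ functions so obtained span the same space as the products:
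$$
G_0\prod_{i=1}^g\bigl(G_i(\varepsilon)\pm G_i(-\varepsilon)\bigr).
$$
Here $G_i$ is the factor of $F_\kappa$ from the $i$-th block, viewed as a function of $\varepsilon,z,y$, and $G_0$ is the remaining factor.

A product with $e\ge1$ minus signs is divisible by $\varepsilon^e$. We divide it by $\varepsilon^{e-1}$. The quotient still vanishes at $\varepsilon=0$, hence is good. Together with the products without minus signs, these quotients give our local basis of $E$. This raises the degree by at least:
\begin{equation}\label{gain1}
\sum_{\kappa\,:\,g(\kappa,\sigma)>0}\Bigl(\frac{g(\kappa,\sigma)}2-1\Bigr).
\end{equation}

\subsection{The slope of the bundle}

Choose $\kappa$ uniformly at random. The signs are independent of each other and of $c$, and:
$$
\bar c:=\mathbb E(c_i)=\frac{k-1}{r+1},\qquad \mathbb E\bigl(c_i(c_i+1)\bigr)=\frac{2k(k-1)}{(r+1)(r+2)} .
$$
In particular $\mathbb E(\sum c_i^2)\le2k^2/r$. Put $w_i=\sum_{l\le i}\epsilon_lc_l=a_i-b_i+1$.

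Suppose both signs occur after $i$. Let $c'$ and $c''$ be the values of $c_l$ at the first plus sign and at the first minus sign after $i$. Then $i$ is a cut at $\sigma$ exactly when:
$$
-c''<\sigma+1-w_i<c'.
$$
This holds for $c'+c''-1$ values of $\sigma$. The expected number of indices $i$ followed by both signs is $\sum_{l=2}^r(1-2^{1-l})\ge r-2$. Hence:
$$
\mathbb E\Bigl(\sum_\sigma g(\kappa,\sigma)\Bigr)\ge(r-2)(2\bar c-1).
$$

The number of $\sigma$ with $g(\kappa,\sigma)>0$ is at most $2\max|w_i|+2\max c_i$. Doob's inequality gives $\mathbb E(\max w_i^2)\le4\,\mathbb E(\sum c_i^2)$, and $\max c_i^2\le\sum c_i^2$. So this number has expectation at most $6\sqrt2\,k/\sqrt r$. Adding \eqref{gain0} and \eqref{gain1}, and using $4/(r+1)\le2/\sqrt r$, we find:
\begin{align*}
\frac{\deg E}{\mathrm{rk}\,E}&\ge r(\bar c-1)+(r-2)\Bigl(\bar c-\frac12\Bigr)-\frac{6\sqrt2\,k}{\sqrt r}\\
&\ge\Bigl(2-\frac{11}{\sqrt r}\Bigr)k-\frac{3r}2-1 .
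\end{align*}
The bundle $E$ has a summand $\cO_{\P^1}(D)$ with $D$ at least this slope. A non-zero section of $E(-D)$ is a homogeneous function $F\neq0$ of degree $-D-r$ which is good everywhere.

\subsection{Taking residues}

The next construction is an analogue for forms of the integral formulas for derivations in \cite{SY}. Keep $t$ as an extra variable and set:
$$
G=\frac{F(x_3,\ldots,x_n)}{(x_1-u_0)(x_2-v_1)} .
$$
Its only poles are simple poles along hyperplanes $\{x_i=\xi\}$. Let $A_i$ be the sum of the residues of $G\,dt$ along the $\{x_i=u_a\}$, and $B_i$ the sum along the $\{x_i=v_b\}$. Define:
$$
\omega=\sum_{i=1}^n(A_i-B_i)\,dx_i .
$$
This form has degree $-D-r-1$. It is non-zero, since $\omega_1$ is $-F/(x_2-v_1)$ evaluated at $t=x_1$. It remains to check that $\omega\in\Omega(\A_{-1})$.

A residue can be singular only along a hyperplane $H$ where two poles in $t$ collide. The sum of the residues over a colliding cluster is regular at a general point of $H$. For $H=\{z=0\}$ these sums are the $A_i$ and the $B_i$, so $\omega$ is regular there.

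For any other $H$ the poles collide in pairs. The two residues of a pair have at most a simple pole along $H$. They have no pole if the numerator of $G$ vanishes on the intersection of the two polar hyperplanes. By (A2), this is the case when both polar hyperplanes involve the same $x_i$.

If they involve $x_i$ and $x_l$ with $i<l$, the numerator vanishes unless both occur in a single term $F_\kappa/((x_1-u_0)(x_2-v_1))$. In such a term the indices increase strictly on each side, and $1\le a+b\le k-1$ for any $u_a,v_b$ that occur. So $H=\{x_i\pm x_l=sz\}$ with $1\le s\le k-1$.

Along $\{x_i-x_l=sz\}$ the sums $A_i+A_l$ and $B_i+B_l$ are regular. Along $\{x_i+x_l=sz\}$ the sums $A_i+B_l$ and $B_i+A_l$ are regular. Thus the polar part of $\omega$ is proportional to $dx_i-dx_l$ in the first case, and to $dx_i+dx_l$ in the second. This proves Theorem \ref{main2}. \qed

\section{Stable families}\label{stable}

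Fix $m\ge1$. For $L=(L_1,\ldots,L_m)\in\Z_{\ge0}^m$, take variables $y_{i,l}$ with $1\le i\le m$ and $0\le l\le L_i$, in lexicographic order. They form $m$ consecutive groups. We call $y_{i,0}$ the \textit{leader} of its group, and the other variables \textit{followers}.

\begin{define}
A \textit{stable family} of depth $d$ is a collection $(P_L)_L$ of admissible polynomials of depth $d$ in these variables, not all zero, with the following property. For every follower $y_{i,l}$, the coefficient of $y_{i,l}^{2k}$ in $P_L$ is, after renumbering, the member of the family with $L_i$ lowered by one.
\end{define}

\begin{theorem}\label{main3}
Every stable family has depth at most $\frac{23}{12}k$.
\end{theorem}

We prove this in \S\ref{depth}. In this section we deduce Theorem \ref{main1} from it.

\subsection{Averaging}

Let $C_N$ be the vector space whose basis is the set of strictly increasing $N$-tuples of rational numbers. Let $\partial_l:C_N\to C_{N-1}$ delete the $l$-th entry.

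\begin{lemma}\label{average}
There are $w_N\in C_N$, with $w_0$ the empty tuple, such that $\partial_lw_N=w_{N-1}$ for $1\le l\le N$.
\end{lemma}

\begin{proof}
We adapt Moore's filling argument for simplicial groups. Suppose $w_0,\ldots,w_{N-1}$ are given, and $w\in C_N$ satisfies $\partial_iw=w_{N-1}$ for $i<l$. Put $w'=w_{N-1}-\partial_lw$. From $\partial_i\partial_l=\partial_{l-1}\partial_i$ we get $\partial_iw'=0$ for $i<l$.

Form $w''$ by inserting a new $l$-th entry in each tuple of $w'$. If $l<N$, insert the old $l$-th entry minus a fixed small number. If $l=N$, append a fixed large number. Then $\partial_lw''=w'$. The new entry does not depend on the earlier ones, so $\partial_iw''=0$ for $i<l$. Thus $w+w''$ satisfies the conditions for $i\le l$, and we conclude by induction.
\end{proof}

\begin{prop}\label{limit}
Let $\mathfrak m$ be a monomial in $t$, $z$ and the $m$ leaders. Suppose that, for some $L$ with $\min L_i$ arbitrarily large, there is an admissible polynomial containing the monomial $\mathfrak m\prod_{l\ge1}y_{i,l}^{2k}$. Then there is a stable family of depth $2km-\deg\mathfrak m$.
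\end{prop}

\begin{proof}
Let $Y_N$ be the set of families $(P_L)$ of this depth, defined only for $\max L_i\le N$, which satisfy the stability condition and in which $\mathfrak m$ has coefficient $1$ in $P_0$. It is an affine space of finite dimension, and we claim that it is not empty.

Take a polynomial $P$ as in the statement, with the given coefficient equal to $1$. Embed the rational numbers that occur in $w_N$, in increasing order, in the followers of each group. To tuples $J_1,\ldots,J_m$ of followers, one for each group, associate the coefficient in $P$ of $\prod y^{2k}$, the product being over all the other followers. Extend this multilinearly and evaluate on $w_{L_1},\ldots,w_{L_m}$. By Lemma \ref{average}, this gives an element of $Y_N$.

The images of the $Y_{N'}$ in $Y_N$ are decreasing non-empty affine subspaces, so they stabilize as $N'$ grows. Hence $\varprojlim Y_N\neq\emptyset$.
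\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Take $r=40000$ and $m=r+1$. By \S\ref{low} and Lemma \ref{first}, there is a logarithmic form $\omega^0$ for $D_{m+1}$ such that $P^0=P_{\omega^0}$ is non-zero and:
$$
d(P^0)\ge1.945\,k-100002>\tfrac{23}{12}k .
$$
Fix a monomial $\mathfrak m^0$ of $P^0$. Suppose that $\Omega(\A_0)(-h)$ is generated in degrees $\le n/50000$ for infinitely many $n$.

For such an $n$, split $x_2,\ldots,x_n$ into $m$ consecutive groups of size at least $\lfloor(n-1)/m\rfloor$. Write $\omega^0$ in the variable $x_1$ and the $m$ leaders. This is an element of $\Omega(\A_0)$. Its polynomial is $P^0\prod Q(y)$, the product being over the followers, so it contains $\mathfrak m^0\prod y^{2k+2}$.

Express this form in terms of homogeneous generators. We find a generator $\omega$ such that $P=P_\omega$ contains a monomial $\mathfrak m\prod y^{e_y}$ with $\mathfrak m\mid\mathfrak m^0$. By Lemma \ref{first}, $d(P)\ge-n/50000$. Put:
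$$
d'=2km-\deg\mathfrak m\ge d(P^0),\qquad e^\pm=\sum_y\max\bigl(\pm(e_y-2k),0\bigr).
$$
Take the coefficient of $y^{e_y}$ in $P$ for all followers with $e_y>2k$. Lemma \ref{2k} gives $d(P)+e^+=d'+e^-\le2k$. So at most $e^++e^-\le n/50000+4k$ followers have $e_y\neq2k$.

Now take the coefficient of $y^{e_y}$ for all followers with $e_y\ne2k$. We get an admissible polynomial containing $\mathfrak m\prod y^{2k}$. Since $m<50000$, the number of followers left in each group tends to infinity with $n$. There are finitely many choices for $\mathfrak m$, so one of them occurs infinitely often. Proposition \ref{limit} gives a stable family of depth $d'>\frac{23}{12}k$, contradicting Theorem \ref{main3}. \qed

\section{The depth of a stable family}\label{depth}

Here we prove Theorem \ref{main3}. We view a stable family as a functional on a free algebra, and expand its top part as a sum over lattice paths. Then we count the poles and zeros of the coefficient of one extremal path.

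By Lemma \ref{2k}, we may take a stable family whose depth $d$ is maximal, over all $m$. Then every $P_L$ has degree $\le2k$ in each variable. Otherwise, take a non-zero coefficient of $y_{i,l}^e$ with $e>2k$, and make the next variable a leader. If $l\ge1$, this splits the $i$-th group in two. Letting the numbers of followers vary, we get a stable family of depth $d+e-2k>d$.

\subsection{A free algebra}

Let $T$ be the tensor algebra over $R$ of the module $R[y]$, with generators written $[\phi]$, modulo the relations $[1]=0$ and $[y]=1$. Give $[\phi]$ the degree $\deg\phi-1$. For $\phi_i\in R[y]$ and words $W_i=[\phi_{i,1}]\cdots[\phi_{i,L_i}]$, put:
$$
\mu(\phi_1,W_1,\ldots,\phi_m,W_m)=\Bigl\langle P_L,\ \prod_i\phi_i(y_{i,0})\prod_{l\ge1}\phi_{i,l}(y_{i,l})\Bigr\rangle .
$$
In any one variable, pairing with $1$ gives zero, and pairing with $y$ takes the coefficient of $y^{2k}$. By stability, $\mu$ is therefore well defined and $R$-multilinear for $W_i\in T$. If we count each $\phi_i$ with degree $\deg\phi_i-1$, then $\mu$ has degree $-d$, by \eqref{pairing}.

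Let $\Lambda=R[e_1,e_2]$, with $\deg e_i=i$, and let $\Theta(y)=y^2-e_1y+e_2$. Sending $[\phi]$ to the sum of the residues of $\phi/\Theta$ defines a graded homomorphism $T\to\Lambda$. It is onto, since $[y^2]\mapsto e_1$ and $[y^3]\mapsto e_1^2-e_2$. Let $\rr$ be its kernel. We will use the following fact twice.

\begin{itemize}
\item[$(*)$] Over a field, let $Q'$ be a separable polynomial. The images of all the $[Q'\phi]$ cut out the scheme of monic quadratic divisors $\Theta$ of $Q'$, which is finite and reduced.
\end{itemize}

A \textit{state} is a pair $\lambda=(a,b)$ of non-negative integers with $a+b\le k$. We also write $\lambda$ for the homomorphism $T\to\Lambda\to R$ that sends $\Theta$ to $\Theta_\lambda=(y-u_a)(y-v_b)$. States are ordered componentwise. For $\lambda=(a,b)\le\lambda'=(a',b')$, put:
$$
I(\lambda,\lambda')=\{u_a,\ldots,u_{a'}\}\cup\{v_b,\ldots,v_{b'}\}.
$$

For a pole $\xi$, let $\delta_\xi=[\phi]$, where $\phi\in K[y]$ is the Lagrange polynomial equal to $1$ at $\xi$ and to $0$ at the other poles. Let $B$ be the quotient of $T\otimes_RK$ by all the $[Q\phi]$, and by all the $\delta_\xi W\delta_{\xi'}$ with $(\xi,\xi')$ forbidden. By (A1), $\mu$ factors through $B$ in each argument $W_i$. In $B$ we have:
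\begin{equation}\label{rel}
[\phi]=\sum_\xi\phi(\xi)\delta_\xi,\qquad\sum_\xi\delta_\xi=0,\qquad\sum_\xi\xi\,\delta_\xi=1 .
\end{equation}

\begin{lemma}\label{algebra}
Let $\mathfrak n\subset B$ be the image of $\rr\otimes_RK$.
\begin{enumerate}[i)]
\item The ideal $\mathfrak n$ is nilpotent, and $B/\mathfrak n$ is a product of copies of $K$, given by the states.
\item Let $\tau:\mathfrak n\to K$ be a non-zero linear map with $\tau(WXW')=\lambda(W)\tau(X)\lambda'(W')$. Then $\lambda\le\lambda'$ and $\lambda\neq\lambda'$. There is a unique linear extension of $\tau$ to $B$ such that:
$$
\tau(WW')=\lambda(W)\tau(W')+\tau(W)\lambda'(W'),\qquad\tau([y^2])=0 .
$$
It is determined by the values $\rho_\xi=\tau(\delta_\xi)$. These vanish for $\xi\notin I(\lambda,\lambda')$, and $\sum_\xi\rho_\xi\xi^e=0$ for $e=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $U_a$ be the two-sided ideal generated by the $\delta_{u_{a'}}$ with $a'\neq a$, and define $V_b$ likewise. A weakly increasing map of $\{0,\ldots,k\}$ to itself has a fixed point. Hence $U_0U_1\cdots U_k=0$ and $V_0V_1\cdots V_k=0$. So $\prod_a\prod_b(U_a+V_b)=0$, with the factors in lexicographic order.

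Modulo $U_a+V_b$, the relations \eqref{rel} give $\delta_{u_a}=-\delta_{v_b}=1/(u_a-v_b)$. So $U_a+V_b$ is the kernel of the state $(a,b)$ if $a+b\le k$, and is $B$ otherwise. In both cases it contains $\mathfrak n$, which is therefore nilpotent. Finally, $B/\mathfrak n$ is reduced by $(*)$.

ii) Lift the idempotents of $B/\mathfrak n$ to orthogonal idempotents of $B$, and extend $\tau$ by zero on their span. The product rule then holds.

Suppose $\lambda=\lambda'=(a,b)$. For $a'\neq a$, one of $\delta_{u_a}\delta_{u_{a'}}$ and $\delta_{u_{a'}}\delta_{u_a}$ is zero, so $\tau(\delta_{u_{a'}})=0$. The same holds on the other side. Then \eqref{rel} gives $\tau=0$, a contradiction.

So $\lambda\neq\lambda'$, and the homomorphism $\left(\begin{smallmatrix}\lambda&\tau\\0&\lambda'\end{smallmatrix}\right)$ maps $B$ onto the upper triangular matrices. Let $(\xi,\xi')$ be forbidden, so that $\delta_\xi B\delta_{\xi'}=0$. If $\lambda(\delta_\xi)\neq0$, then $\delta_{\xi'}$ maps to zero. If $\lambda'(\delta_{\xi'})\neq0$, then $\delta_\xi$ maps to zero. This gives $\lambda\le\lambda'$ and the claim on the support.

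The extension is unique up to adding a multiple of $\lambda-\lambda'$, which has the same support property and does not vanish on $[y^2]$. So there is a unique one with $\tau([y^2])=0$. The last claim follows from \eqref{rel}.
\end{proof}

We need two kinds of elements of $\rr$. Write $\Theta=\sum\Theta_iy^i$, and lift each $\Theta_i$ to $\hat\Theta_i\in T$. For $\phi\in R[y]$, the product rule gives:
\begin{align}
\label{comm}\tau\bigl([y^2][\phi]-[\phi][y^2]\bigr)&=(\lambda(e_1)-\lambda'(e_1))\sum_\xi\rho_\xi\,\phi(\xi),\\
\label{square}\tau\Bigl(\sum_{i,l}\hat\Theta_i[y^{i+l}\phi]\hat\Theta_l\Bigr)&=\sum_\xi\rho_\xi\,\Theta_\lambda(\xi)\Theta_{\lambda'}(\xi)\phi(\xi).
\end{align}
In \eqref{square} the terms involving $\tau(\hat\Theta_i)$ drop out, because $\lambda([\Theta_\lambda\psi])=\lambda'([\Theta_{\lambda'}\psi])=0$ for all $\psi$.

\subsection{Paths}

By Lemma \ref{algebra}, there are $l_1,\ldots,l_m\ge0$ with maximal sum such that $\mu$ is non-zero on arguments $W_i\in\rr^{l_i}$. Take for $W_i$ a product of $l_i$ elements of $\rr$, with elements of $T$ before, between and after them. By maximality, the latter matter only through their images in $\Lambda$. With $M=m+\sum l_i$, we get a non-zero $R$-multilinear map of degree $-d$:
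$$
\nu(X_1,g_1,\ldots,X_M,g_M)\in R,\qquad g_i\in\Lambda .
$$
Here $X_i\in R[y]$ at the $m$ places that come from leaders, and $X_i\in\rr$ at the others. We call these places \textit{leading} and \textit{inner}. The first place is leading.

Over $K$, part i) of Lemma \ref{algebra} gives:
$$
\nu=\sum_{\lambda_1,\ldots,\lambda_M}\nu_{\lambda_1,\ldots,\lambda_M}(X_1,\ldots,X_M)\prod_i\lambda_i(g_i).
$$
Put $\lambda_0=(0,0)$. As a function of an inner $X_i$, each term is a functional $\tau$ as in part ii) for the pair $(\lambda_{i-1},\lambda_i)$, so it is given by a vector $(\rho_\xi)$.

As a function of a leading $X_i=\phi$, each term has the form $\sum\rho_\xi\phi(\xi)$. Again $\rho_\xi=0$ unless $\lambda_{i-1}\le\lambda_i$ and $\xi\in I(\lambda_{i-1},\lambda_i)$. To see this, multiply $g_i$ by $\delta_{\xi'}$, where $\xi'$ is a root of $\Theta_{\lambda_i}$, and apply (A1). Do the same with $g_{i-1}$ and $\lambda_{i-1}$ if $i>1$.

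Thus $\nu$ is encoded by coefficients:
$$
\gamma(\lambda_1,\xi_1;\ldots;\lambda_M,\xi_M)\in K,\qquad\lambda_{i-1}\le\lambda_i,\quad\xi_i\in I(\lambda_{i-1},\lambda_i).
$$
We call such a sequence a \textit{path}, and $(\lambda_i,\xi_i)$ its $i$-th \textit{step}. The step has \textit{type} $(p,q)=\lambda_i-\lambda_{i-1}$ and \textit{length} $c=p+q$.

\subsection{An extremal path}

Call a type \textit{drifting} if $q\le c/4$. Order the types first by length. Among those of length $c$, put the non-drifting types first, by decreasing $\min(p,q)$, with ties broken arbitrarily. Then put the drifting types, by decreasing $q$. Let $\iota(p,q)$ be the number of types of length $c$ that precede $(p,q)$. We have:
\begin{equation}\label{order}
\iota(p,q)+\min(p,q)\le\begin{cases}c&\mbox{if $(p,q)$ is drifting,}\\ 3c/4&\mbox{otherwise.}\end{cases}
\end{equation}
Indeed, in the first case $\iota=c-q$. In the second case, $(p,q)$ and all the types $(p',q')$ of length $c$ before it satisfy $c/4<q'\le c-\min(p,q)$.

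We now choose a path, one step at a time. Given the first $i-1$ steps, write $\lambda=\lambda_{i-1}=(a,b)$. Say that an $i$-th step \textit{occurs} if it can be continued to a path with non-zero coefficient. Choose $\lambda_i$ so that its type $(p_i,q_i)$, of length $c_i$, is the last one that occurs. Then choose $\xi_i$ among the poles that occur with $\lambda_i$, in such a way that:
\begin{itemize}
\item at most $\min(p_i,q_i)+1$ of these poles lie on the side opposite to $\xi_i$;
\item if the place is inner, then $\xi_i\notin\{u_a,v_b\}$.
\end{itemize}
To do so, take $\xi_i$ on the longer side of $I(\lambda,\lambda_i)$ if the second condition allows it, and on the other side if not. In the latter case at most one pole occurs on the longer side. At an inner place some pole outside $\{u_a,v_b\}$ does occur, because $\sum\rho_\xi=\sum\rho_\xi\xi=0$.

Let $\gamma\neq0$ be the coefficient of the chosen path. Put $s=\sum c_i$, so that $s\le k$.

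To isolate $\gamma$, let $\phi_i$ be the product of $y-\xi$ over the poles $\xi\neq\xi_i$ that occur with $\lambda_i$. Take $X_i=\phi_i$ at a leading place, and $X_i=[y^2][\phi_i]-[\phi_i][y^2]$ at an inner place. Put:
$$
\pi_i=\prod_{0\le c<c_i}\bigl(\lambda_{i-1}(e_1)-cz-e_1\bigr)\prod_{\lambda''}\bigl(e_2-u_{a''}v_{b''}\bigr).
$$
Here $\lambda''=(a'',b'')$ runs over the states reached from $\lambda_{i-1}$ by the types of length $c_i$ that precede $(p_i,q_i)$. If $\lambda_i=(a_i,b_i)$, then:
\begin{equation}\label{collision}
\lambda_i(e_2-u_{a''}v_{b''})=(a_i-a'')\,z\,\varepsilon_{a_i-b''}.
\end{equation}

Consider $w=\nu(X_1,\pi_1,\ldots,X_M,\pi_M)\in R$, and use \eqref{comm} at the inner places. Any other path with non-zero coefficient is annihilated by $\pi_i$ or by $\phi_i$, at the first place $i$ where it differs from ours. Up to a non-zero constant, we get:
\begin{equation}\label{w}
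w=z^e\,\Pi\,\gamma,\qquad\deg\Pi\le\sum_i\bigl(\iota(p_i,q_i)+\min(p_i,q_i)+1\bigr),
\end{equation}
where $e\ge0$ and $\Pi$ is a product of forms $\varepsilon_\sigma$. Comparing degrees shows that $\gamma$ is homogeneous of degree $-M-d$.

\subsection{The pole along $z=0$}

Let $\cO=R_{(z)}$. All the $\varepsilon_\sigma$ are units in $\cO$.

\begin{lemma}\label{zpole}
We have $z^s\gamma\in\cO$.
\end{lemma}

\begin{proof}
Fix a place $i$, and write $\lambda=\lambda_{i-1}=(a,b)$ and $c=c_i$. Consider all the families $\rho=(\rho_{\lambda',\xi})$ indexed by the steps of length $\le c$ from $\lambda$. At an inner place, we require each $(\rho_{\lambda',\xi})_\xi$ to come from a functional as in Lemma \ref{algebra}. Every pair of arguments $(X_i,g_i)$ defines a linear form in $\rho$. Call the $\cO$-linear combinations of these forms \textit{integral}.

It is enough to show that $z^c\rho_{\lambda_i,\xi_i}$ is integral. Indeed, once the earlier steps are isolated, only steps of length $\le c$ occur. So applying these forms at the successive places expresses $z^s\gamma$ as an $\cO$-linear combination of values of $\nu$.

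For $Z\in\Lambda[y]$, put $\rho(Z)=\sum\rho_{\lambda',\xi}Z(\lambda',\xi)$. At a leading place this is always integral. At an inner place it is integral if $Z$ is divisible by $\lambda(e_1)-e_1$ or by $\Theta_\lambda(y)\Theta(y)$, by \eqref{comm} and \eqref{square}.

The two sides are treated alike, so consider a step of type $(p,q)$, with $p+q\le c$, whose pole is $u_{a+l}$ with $0\le l\le p$. Let:
\begin{multline*}
Z=\prod_{e=0}^k(y-v_e)\prod_{e=0}^{l-1}(y-u_{a+e})\prod_{e=0}^{p-l-1}\Theta(y-ez)\\
\times\prod_{e=0}^{q-1}\Theta(v_{b+e})\prod_{e=p+q+1}^{c}\bigl(\lambda(e_1)-ez-e_1\bigr).
\end{multline*}
Suppose $Z$ is non-zero on a step of type $(p',q')$ and length $\le c$. Then its pole is some $u_{a+l'}$, and:
$$
l'\ge l,\qquad p'-l'\ge p-l,\qquad q'\ge q,\qquad p'+q'\le p+q .
$$
So it is the given step, where $Z$ equals $z^c$ times a unit. This settles the leading places.

At an inner place we only need the case $l\ge1$. There are three possibilities.

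\smallskip
\noindent\textit{Case $0<l<p$.} Then $\Theta_\lambda(y)\Theta(y)$ divides $Z$, so $z^c$ times the coefficient of the step is integral.

\smallskip
\noindent\textit{Case $l=p$ and $q=0$.} We have $\sum_\xi\rho_{\lambda',\xi}\Theta_\lambda(\xi)=0$, and $\Theta_\lambda(u_{a+l'})$ is $z$ times a unit for $l'\ge1$. So the coefficient is an $\cO$-linear combination of coefficients covered by the first case.

\smallskip
\noindent\textit{Case $l=p$ and $q\ge1$.} This is needed only for the chosen step, so $p+q=c$. Let:
$$
Z'=(\lambda(e_1)-e_1)(y-u_a)\prod_{e=0}^k(y-v_e)\prod_{e=1}^{p-1}\Theta(u_{a+e})\prod_{e=1}^{q-1}\Theta(v_{b+e}).
$$
The form $\rho(Z')$ is integral. All the values of $Z'$ on steps are divisible by $z^c$, and on our step the value is $z^c$ times a unit. Any other step where $Z'\neq0$ has pole $u_{a+l'}$ with $l'\ge1$, and has type $(p,q)$ or $(p',0)$. So it is covered by the first two cases. Subtracting the contributions of these steps gives the claim.
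\end{proof}

\subsection{Zeros forced by drifting steps}

This is the only part of the proof that uses (A2).

\begin{lemma}\label{zeros}
If the $i$-th step is drifting and $a_{i-1}-b_{i-1}\le\sigma<a_i-b_i$, then $\varepsilon_\sigma$ divides $w$.
\end{lemma}

\begin{proof}
All the types of length $c_i$ with $q>q_i$ precede $(p_i,q_i)$. So $b''$ takes the values $b_i+1,\ldots,b_i+p_i$ in \eqref{collision}. Hence $\varepsilon_\sigma$ divides $\lambda_i(\pi_i)$.

Let $\ell:\Lambda\to R$ be the map obtained by replacing $\pi_i$ with a variable $g$ in the definition of $w$. The argument for \eqref{w} gives $\ell(\pi_ig)=\lambda_i(g)\,w$.

Now specialize to $z=1$ and $2t=k+\sigma$. The roots of $Q$ become at most double. By (A2), each $P_L$ vanishes when one of its variables equals a double root. So $P_L/\prod Q(y_{i,l})$ has simple poles in each variable. Therefore $\mu$ annihilates every word with a letter $[Q'\phi]$, where $Q'$ is the square-free part of $Q$.

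By $(*)$, the specialization of $\ell$ factors through a finite product of fields. In such a ring $\pi_i=\pi_i^2g$ for some $g$. Hence, after specialization:
$$
w=\ell(\pi_i)=\ell(\pi_i^2g)=\lambda_i(\pi_ig)\,w=0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $s_1$ be the total length of the drifting steps of our path, and put $s_2=s-s_1$. Let $N$ be the number of integers $\sigma$ given by Lemma \ref{zeros}.

Each integer of $[0,a_M-b_M)$ lies in $[a_{i-1}-b_{i-1},a_i-b_i)$ for some $i$. A non-drifting step accounts for at most $\max(p_i-q_i,0)$ of these integers. A drifting step has $p_i-q_i\ge c_i/2$. Since $a_M-b_M=\sum(p_i-q_i)$, it follows that:
$$
N\ge\max\Bigl(\frac{s_1}2-s_2,\ 0\Bigr)\ge\frac16\Bigl(\frac{s_1}2-s_2\Bigr).
$$

By \eqref{w} and Lemma \ref{zpole}, the non-zero element $z^s\Pi\gamma$ lies in $R[1/z]\cap\cO=R$. Its degree is $s+\deg\Pi-M-d$. By Lemma \ref{zeros}, it is divisible by $N$ distinct forms $\varepsilon_\sigma$. Using \eqref{order} and \eqref{w}, we conclude:
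$$
d\le2s_1+\frac74s_2-N\le\frac{23}{12}(s_1+s_2)\le\frac{23}{12}k .\qedhere
$$
\end{proof}

\end{document}
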